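# Exact Folding Entropies of the Triangular Lattice in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

We count the foldings of the regular triangular lattice on the six-dimensional lattice $E_6^*$, and those of an isosceles triangular lattice on the body-centered cubic lattice of any dimension $d\ge3$. The entropy $\log q$ per triangle is given respectively by

$$q^2=\frac{\Gamma(1/12)\,\Gamma(1/3)\,\Gamma(3/4)}{\Gamma(5/12)^2\,\Gamma(2/3)^2}\qquad\text{and}\qquad q^2=\frac{\Gamma\!\left(\frac1{2d-2}\right)}{\sqrt\pi\;\Gamma\!\left(\frac{d}{2d-2}\right)} .$$

Both values follow from upper and lower bounds on finite lattices which differ only by a boundary factor.

&nbsp;

A polymerized membrane with inextensible bonds can change its shape only by folding. In the simplest model, due to Kantor and Jarić [1], a phantom triangular lattice is folded onto the plane. Di Francesco and Guitter [2] identified this model with Baxter's 3-coloring problem [3], and so obtained the entropy $\log q$ with $q^2=\Gamma(1/3)/\Gamma(2/3)^2$.

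A physical membrane, however, lives in a space of larger dimension than its own. Bowick, Di Francesco, Golinelli and Guitter [4] therefore folded the triangular lattice on the face-centered cubic (FCC) lattice and on its $d$-dimensional analogues. In three dimensions the published results are numerical estimates and bounds, such as $1.436\le q\le1.589$ [4,5]. The situation is similar for the other foldable lattices [6,7]. To our knowledge, no nonzero entropy has been found exactly for a membrane free to explore a lattice of dimension larger than two.

In this letter we obtain such entropies in every dimension, by changing the target lattice. The starting point is Reshetikhin's observation [8] that the 3-coloring model is an $SU(3)$ vertex model at a point where the $R$-matrix splits into two triangles. Knutson and Zinn-Justin [9] used the same splitting in types $D$ and $E_6$ to construct puzzle rules for Schubert calculus. We show that these vertex models count foldings. The inversion relation method [10] then predicts their entropy, but only under an analyticity assumption. We replace this assumption by a proof, made of an upper bound from the maximum principle and a lower bound from a count of degrees in a representation of the Yangian.

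**The Models.** Consider a parallelogram of $L\times M$ cells spanned by two vectors $b_1,b_2$. Each cell is cut into two triangles along $b_1+b_2$, so there are $2LM$ triangles. A *folding* on a target lattice is a map from the vertices to that lattice which preserves the length of every bond. Foldings are counted up to translation, and their number is denoted by $Z_{L,M}$.

Orient the bonds along $b_1$ (the rows) and $b_2$ (the columns). Call $\mu,\nu,\mu',\nu'$ the images of the bottom, right, top and left sides of a cell. We shall reduce both of our problems to the rule

$$\mu,\mu'\in\mathcal O_1,\qquad \nu,\nu'\in\mathcal O_2,\qquad \mu+\nu=\nu'+\mu'\in\mathcal O_3, \tag{1}$$

where $\mathcal O_i$ is the set of weights of a representation $V_i$, with highest weight $\lambda_i$, of a simply laced Lie algebra $\mathfrak g$. Roots have squared length 2, and $Q$ is the root lattice. The $V_i$ are *minuscule*: their weights are simple, form one Weyl orbit, and satisfy $(\alpha,\mu)\in\{0,\pm1\}$ for every root $\alpha$. For $\mathfrak g=A_2$, rule (1) is the 3-coloring rule of [2].

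*The lattice $E_6^*$.* This is the weight lattice of $E_6$. Its 54 shortest vectors are the weights of the representations $27$ and $\overline{27}$, which lie in the two nonzero classes of $E_6^*/Q=\mathbb Z_3$. We fold on it the regular triangular lattice whose bonds have this minimal length, with no further restriction.

Three shortest vectors with zero sum must belong to the same class, and this class propagates from one triangle to the next. Hence $Z_{L,M}$ is twice the number of solutions of (1) with $V_1=V_2=27$ and $V_3=\overline{27}$.

*The body-centered cubic (BCC) lattice.* This is $\mathbb Z^d\cup\big(\mathbb Z^d+(\frac12,\dots,\frac12)\big)$, with $d\ge3$. We fold on it the lattice of isosceles triangles with base $|b_1|=1$ and legs $|b_2|=|b_1+b_2|=\sqrt d/2$.

For $d\neq4$ the only lattice vectors of length 1 are the $\pm e_i$, so the bases are mapped to cube edges. For $d=4$, where the triangles are equilateral, we impose this as part of the definition. A leg has scalar product $\pm\frac12$ with its base, so it must be of the form $(\pm\frac12,\dots,\pm\frac12)$.

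The two legs of a triangle differ by one sign. The parity of the number of minus signs in $\nu$ is therefore constant along a row, while different rows may have different parities. We obtain (1) for $\mathfrak g=D_d$, with $V_1$ the vector representation. In each row, $V_2$ and $V_3$ are the two half-spinors, in either order.

**Entropy.** Let $\mathcal Z_{L,M}$ be the number of solutions of (1) with the same $V_2$ in every row. Let $\mathcal Z_\partial$ be the number of solutions with prescribed vectors on all the boundary bonds. In the BCC case these boundary data may select any parities for the rows. With $q$ as given in the abstract, our main result is

$$\boxed{\ \mathcal Z_\partial\ \le\ q^{2LM}\ \le\ \mathcal Z_{L,M}\ }\tag{2}$$

for all $L,M\ge1$ and all boundary data. Summing over the boundary data, we get

$$2\,q^{2LM}\le Z_{L,M}\le 2\cdot27^{2L+2M}\,q^{2LM}\qquad(E_6^*),$$

$$q^{2LM}\le Z_{L,M}\le(2d)^{2L}\,4^{dM}\,q^{2LM}\qquad(\mathrm{BCC}).$$

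The entropy $s=\lim_{L,M\to\infty}\frac1{2LM}\log Z_{L,M}$ therefore exists and equals $\log q$.

We prove (2) for both models at once, and carry the planar case along as a check. The data we need are listed below, with Bourbaki's numbering of the fundamental weights. Here $h$ is the Coxeter number, $n$ is the number of ways of writing a given element of $\mathcal O_3$ as $\mu+\nu$, and the numbers $\delta_k,\delta_k^*$ are defined in the next section.

| | plane | BCC | $E_6^*$ |
|---|---|---|---|
| $\mathfrak g$; $h$ | $A_2$; $3$ | $D_d$; $2d-2$ | $E_6$; $12$ |
| $\lambda_1,\lambda_2,\lambda_3$ | $\omega_1,\omega_1,\omega_2$ | $\omega_1,\omega_d,\omega_{d-1}$ | $\omega_1,\omega_1,\omega_6$ |
| $(\lambda_1,\lambda_2)$; $n$ | $2/3$; $2$ | $1/2$; $d$ | $4/3$; $10$ |
| highest weights of $V_1\otimes V_2$ | $2\omega_1,\ \omega_2$ | $\omega_1+\omega_d,\ \omega_{d-1}$ | $2\omega_1,\ \omega_3,\ \omega_6$ |
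| $\delta_1,\dots,\delta_m$ | $1$ | $d/2$ | $1,\ 4$ |
| highest weights of $V_1\otimes V_2^*$ | $\omega_1+\omega_2,\ 0$ | as for $V_1\otimes V_2$, up to $\omega_d\leftrightarrow\omega_{d-1}$ | $\omega_1+\omega_6,\ \omega_2,\ 0$ |
| $\delta^*_1,\dots,\delta^*_m$ | $3/2$ | $d/2$ | $3,\ 6$ |

In each column $0<\delta_1\le\delta_m<h/2$, and

$$m+\frac2h\sum_{k=1}^m(\delta_k^*-\delta_k)=2(\lambda_1,\lambda_2). \tag{3}$$

This identity is what will make the two bounds meet.

**Equivalence with a vertex model.** We first recall the rational $R$-matrices [11]. Write $V_1\otimes V_2=U_0\oplus\dots\oplus U_m$ in the order of the table, so that $U_m\simeq V_3$, and let $\Pi_k$ be the projector on $U_k$. Let $\Omega=\sum_aI_a\otimes I_a$, with $I_a$ an orthonormal basis of $\mathfrak g$. We define $2\delta_k$ as the decrease of the eigenvalue of $\Omega$ from $U_{k-1}$ to $U_k$. Equivalently, $4\delta_k$ is the decrease of the Casimir $(\lambda,\lambda+2\rho)$. The $\delta_k^*$ are defined in the same way from $V_1\otimes V_2^*$.

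With $x_1=x\otimes1$ and $x_2=1\otimes x$, consider the equations

$$[R,x_1+x_2]=0,\qquad 2u\,[R,x_1]=\{R,[x_1,\Omega]\}\qquad(x\in\mathfrak g). \tag{4}$$

The first one gives $R=\sum r_k\Pi_k$. We have $\Pi_kx_1\Pi_l=0$ for $|k-l|>1$, because the two highest weights then differ by a vector of squared length 4, which is not a root. On the other hand $\Pi_kx_1\Pi_{k-1}\ne0$ for some $x$, because $V_1\otimes V_2$ is irreducible under $\mathfrak g\oplus\mathfrak g$. The second equation thus reduces to $(u-\delta_k)r_k=(u+\delta_k)r_{k-1}$. For generic $u$ its solution is unique up to a scalar, and we take

$$R(u)=\sum_{k=0}^m\ \prod_{j\le k}(u+\delta_j)\prod_{j>k}(u-\delta_j)\ \Pi_k . \tag{5}$$

The coefficient of $\Pi_0$ will be denoted by $p(u)=\prod_j(u-\delta_j)$.

Let $\tilde R$ be the transpose of $R$ in the second factor. It is an invariant operator on $V_1\otimes V_2^*$, where $\Omega$ acts as $\tilde\Omega$. Using this invariance, the transpose of $\{R,[x_1,\Omega]\}$ is found to be

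$$-\{\tilde R,[x_1,\tilde\Omega]\}-\sum_a\big[[x,I_a]_1,[(I_a)_1,\tilde R]\big]=-\{\tilde R,[x_1,\tilde\Omega]\}+h\,[\tilde R,x_1].$$

In the last step we used the antisymmetry of $\sum_a[x,I_a]\otimes I_a$ and the identity $\sum_a[[x,I_a],I_a]=2hx$. Hence $\tilde R(u)$ solves (4) on $V_1\otimes V_2^*$ with parameter $h/2-u$. Let $R^*$ be the matrix (5) built with the $\delta_k^*$. The polynomials $R$ and $R^*$ are monic and vanish nowhere, so uniqueness gives the crossing relation

$$\tilde R(u)=(-1)^mR^*(h/2-u). \tag{6}$$

At $u=\delta_m$ only the last term of (5) survives. Its matrix elements carry phases, and we must show that these cause no cancellations.

Following Frenkel and Kac (see [12], §7.8), let $\epsilon(\mu,\nu)=e^{\mathrm i\pi\langle\mu,\nu\rangle}$. Here $\langle\ ,\ \rangle$ is the real bilinear form whose value on simple roots $\alpha_i,\alpha_j$ is $(\alpha_i,\alpha_j)$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$. The function $\epsilon$ is bimultiplicative, equals $\pm1$ on $Q\times Q$, and satisfies $\epsilon(\mu,\nu)\epsilon(\nu,\mu)=e^{\mathrm i\pi(\mu,\nu)}$.

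We realize $V_i$ on an orthonormal basis $|\mu\rangle$, $\mu\in\mathcal O_i$, by setting

$$E_\alpha|\mu\rangle=\epsilon(\alpha,\mu)\,|\mu+\alpha\rangle\quad\text{if }(\alpha,\mu)=-1,\qquad E_\alpha|\mu\rangle=0\quad\text{otherwise}.$$

These operators obey the relations of $\mathfrak g$ in the form given in [12]: $[E_\alpha,E_{-\alpha}]=-\alpha$, $[E_\alpha,E_\beta]=\epsilon(\alpha,\beta)E_{\alpha+\beta}$ if $\alpha+\beta$ is a root, and $[E_\alpha,E_\beta]=0$ otherwise. Moreover $E_\alpha^\dagger=-E_{-\alpha}$, so the $\Pi_k$ are orthogonal projectors.

Put $\eta(\mu,\nu)=\epsilon(\mu-2\lambda_1,\nu)$. Define $T:V_1\otimes V_2\to V_3$ by $T|\mu,\nu\rangle=\eta(\mu,\nu)|\mu+\nu\rangle$ if $\mu+\nu\in\mathcal O_3$, and by zero otherwise. Since $\mu-\lambda_1\in Q$, we have

$$\eta(\mu+\alpha,\nu)=\epsilon(\alpha,\nu)\,\eta(\mu,\nu),\qquad \eta(\mu,\nu+\alpha)=(-1)^{(\alpha,\mu)}\epsilon(\alpha,\mu)\,\eta(\mu,\nu).$$

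It follows that $TE_\alpha=E_\alpha T$ on $|\mu,\nu\rangle$, as one sees by inspecting the pair $(\alpha,\mu),(\alpha,\nu)$.

- If the pair is $(-1,0)$ or $(0,-1)$, the two sides agree by one of the identities above.
- If it is $(-1,-1)$, the right side vanishes and the two terms on the left cancel.
- In all other cases both sides vanish.

As $TT^\dagger=n$, we conclude that $\Pi_m=T^\dagger T/n$. The element $\langle\mu',\nu'|R(\delta_m)|\mu,\nu\rangle$ is therefore zero unless (1) holds, and in that case it equals

$$\theta\,\frac{\eta(\mu,\nu)}{\eta(\mu',\nu')}=\theta\,c\ \frac{\epsilon(\mu,\nu)}{\epsilon(\nu',\mu')}\ \epsilon(\lambda_1,\nu)^{-2}\,\epsilon(\mu',\lambda_2)^{-2},\qquad \theta=\frac1n\prod_k(\delta_m+\delta_k). \tag{7}$$

The phase $c=e^{\mathrm i\pi(\mu',\nu')}\epsilon(\lambda_1,\lambda_2)^2$ is a constant, because the lengths of $\mu'$, $\nu'$ and $\mu'+\nu'$ are fixed.

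Now multiply (7) over all cells. The product of the $\epsilon(\lambda_1,\nu)^{-2}$ along a column depends only on the sum of the $\nu$'s, which is the difference of two boundary positions. The same holds for the $\epsilon(\mu',\lambda_2)^{-2}$ along a row, even if $\lambda_2$ changes from row to row.

To treat the remaining factor, attach the phase $\prod_{i<j}\epsilon(\tau_i,\tau_j)$ to a staircase path whose successive bonds have images $\tau_1,\tau_2,\dots$. Moving the path across one cell divides this phase by $\epsilon(\mu,\nu)/\epsilon(\nu',\mu')$. The product over all cells therefore telescopes to a function of the boundary data.

Let $B_{L,M}(u)$ be the operator on $V_1^{\otimes L}\otimes V_2^{\otimes M}$ obtained by placing one matrix $R(u)$ in each cell. It maps the bottom and right sides of the parallelogram to the top and left sides, and its matrix elements are indexed by the boundary data $\partial$. We have shown that all the configurations contributing to one matrix element have the same phase, so that

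$$|B_{L,M}(\delta_m)_\partial|=\theta^{LM}\,\mathcal Z_\partial . \tag{8}$$

**Upper bound.** Define

$$\kappa(u)=\prod_{k=1}^m h\,\gamma_{\delta_k}(u)\,\gamma_{\delta_k^*}(h/2-u),\qquad \gamma_\delta(u)=\frac{\Gamma\big(1+\frac{\delta-u}h\big)}{\Gamma\big(\frac{\delta+u}h\big)} .$$

This is the minimal solution of the inversion relations, familiar from factorized scattering [10,11]. It has neither zeros nor poles in the strip $0\le\operatorname{Re}u\le h/2$. For real $t$ we have $|\gamma_\delta(\mathrm it)|=|\delta+\mathrm it|/h$ and $|\gamma_\delta(h/2+\mathrm it)|=1$, whence

$$|\kappa(\mathrm it)|=\prod_k|\delta_k+\mathrm it|,\qquad |\kappa(h/2+\mathrm it)|=\prod_k|\delta_k^*+\mathrm it| . \tag{9}$$

By Stirling's formula, uniformly in the strip and with $t=\operatorname{Im}u$ large,

$$\log|\kappa(u)|=m\log|t|+O(t^{-2}),\qquad \kappa'(u)/\kappa(u)=m/u+O(u^{-2}). \tag{10}$$

By (5) and (9), $R/\kappa$ is unitary on the left edge of the strip, and hence so is $B_{L,M}/\kappa^{LM}$. By (6), $\tilde R/\kappa$ is unitary on the right edge. The transpose of $B_{L,M}$ in all the factors $V_2$ is a product of matrices $\tilde R$, with the order reversed along each row. After division by $\kappa^{LM}$ it is therefore unitary on the right edge.

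Each matrix element of $B_{L,M}/\kappa^{LM}$ thus has modulus at most 1 on both edges. It is holomorphic in the strip, and bounded by (10). The Phragmén–Lindelöf principle, used in a similar way for $S$-matrices in [13], gives

$$|B_{L,M}(u)_\partial|\le|\kappa(u)|^{LM}\qquad(0\le\operatorname{Re}u\le h/2). \tag{11}$$

The two half-spinors have the same $\delta_1$ and $\delta_1^*$, so this holds for any parities of the rows. Together with (8), it proves the first inequality of (2), with

$$q^2=\kappa(\delta_m)/\theta . \tag{12}$$

We shall also need an integral of $\kappa$. For $u=\xi+\mathrm it$ let $\varphi(\xi)=\int_{\mathbb R}(\log|\kappa(u)|-m\log|t|)\,dt$. By (10) and Cauchy's theorem, $\varphi'(\xi)=\int\operatorname{Re}(\kappa'/\kappa)\,dt$ does not depend on $\xi$. The elementary formula

$$\int_{\mathbb R}\log\left|\frac{a+\mathrm it}{b+\mathrm it}\right|dt=\pi(|a|-|b|)\qquad(a,b\in\mathbb R) \tag{13}$$

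and (9) give $\varphi(0)=\pi\sum\delta_k$ and $\varphi(h/2)=\pi\sum\delta_k^*$. Subtracting the same integral for $p$ and using (3), we find

$$\int_{\mathbb R}\log\left|\frac{\kappa(\xi+\mathrm it)}{p(\xi+\mathrm it)}\right|dt=2\pi\xi\,(\lambda_1,\lambda_2)\qquad(0<\xi<\delta_1). \tag{14}$$

**Lower bound.** From now on all rows carry the same $V_2$. We will show that the operator norm of $B_{L,L}$ saturates (11) on average along a vertical line. The maximum principle will then transport this information to $u=\delta_m$. We use three published results.

(a) The Yangian $Y$ [14] is generated by the elements $x$ and $J(x)$, $x\in\mathfrak g$. The $x$ are primitive, and
$$\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x_1,\Omega].$$
If $Y$ is filtered by the number of letters $J$, the associated graded algebra is $U(\mathfrak g[z])$, with $J(x)\mapsto xz$. A minuscule representation $V$ extends to a $Y$-module $V(a)$ on which $J(x)=ax$, for any $a\in\mathbb C$. Equations (4) say precisely that $R(u)$, followed by the exchange of the two factors, is a $Y$-homomorphism $V_1(0)\otimes V_2(u)\to V_2(u)\otimes V_1(0)$.

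(b) A product $V_{i_1}(a_1)\otimes V_{i_2}(a_2)\otimes\cdots$ with $\operatorname{Re}a_1\ge\operatorname{Re}a_2\ge\cdots$ is generated by its highest weight vector. This is a case of the criterion of Tan and Guay ([15], Theorem 5.2), as we now check.

For $(\mu,\alpha_i)=1$, let $\zeta(\mu,i)$ be the eigenvalue on $|\mu\rangle\in V(a)$ of the Drinfeld generator
$$H_{i,1}=J(H_i)+\tfrac12H_i^2-\tfrac14\sum_{\beta>0}(\beta,\alpha_i)\{x_\beta^+,x_\beta^-\}.$$
By their criterion, it suffices that $\zeta'-\zeta\neq1$ whenever $\zeta$ is such an eigenvalue for one factor and $\zeta'$ is the eigenvalue for the highest vector of a later factor.

Write $\mu=w\lambda$, with $\lambda$ the highest weight and $w$ of minimal length. The positive roots with $(\beta,\mu)=-1$ add up to $\rho-w\rho$, and $\sum_{\beta>0}(\beta,\alpha_i)(\beta,\mu)=h$. Therefore
$$\zeta(\mu,i)=a+\tfrac12-\tfrac14\sum_{\beta>0}(\beta,\alpha_i)(\beta,\mu)^2=a-\tfrac h4+\tfrac12\operatorname{ht}(w^{-1}\alpha_i).$$
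The height is at least 1, and it equals 1 for the highest vector. Hence $\operatorname{Re}(\zeta'-\zeta)\le0$, as required.

(c) For a dominant weight $\Lambda$, the Weyl module $W(\Lambda)$ is the universal finite-dimensional graded $\mathfrak g[z]$-module generated by a vector of weight $\Lambda$ and degree 0 which is killed by $\mathfrak n^+[z]$ and $z\mathfrak h[z]$. Fourier and Littelmann ([16], Theorem A and Corollary B) proved that $\dim W(\Lambda)$ is multiplicative in $\Lambda$, and that $W(\Lambda)$ is the level one Demazure module of extremal weight $\Lambda$. For minuscule $\lambda$, $W(\lambda)$ is the irreducible representation of $\mathfrak g$, since no lower dominant weight exists.

For $\Lambda\in Q$, the Demazure module is generated by the extremal vector of energy $|\Lambda|^2/2$ in the basic representation of $\hat{\mathfrak g}$. The algebra $\mathfrak g[z]$ lowers the energy, and it carries this vector to the vacuum. Hence *the top degree of $W(\Lambda)$ is exactly $|\Lambda|^2/2$*.

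We shall apply (c) as follows. Suppose that a module over $Y$ or $\mathfrak g[z]$ has dimension $\dim W(\Lambda)$ and is generated by a vector spanning its highest weight space, of weight $\Lambda$. Filter it by acting on this vector with elements of increasing degree. The associated graded module is a quotient of $W(\Lambda)$, hence is equal to it.

Let $L$ be a multiple of 12, so that $\Lambda_i=L\lambda_i\in Q$. Put $X_i=V_i(0)^{\otimes L}$, and
$$X(u)=X_1\otimes V_2(u)^{\otimes L},\qquad X'(u)=V_2(u)^{\otimes L}\otimes X_1 ,$$
with highest vectors $v$ and $v'$. We identify the two underlying spaces by exchanging the blocks. By (a), $B=B_{L,L}(u)$ is a homomorphism $X(u)\to X'(u)$, and $Bv=p^{L^2}v'$.

Choose a basis of $W(\Lambda_1+\Lambda_2)$ by applying to its generator words $\bar y_1,\dots,\bar y_D$ in the letters $x$ and $xz$. Order them so that their degrees satisfy
$$k_1\le\dots\le k_D=\tfrac12|\Lambda_1+\Lambda_2|^2 .$$
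Let $y_j\in Y$ be the same words with $J(x)$ in place of $xz$. Let $A(u)$ and $A'(u)$ be the square polynomial matrices with columns $y_jv$ and $y_jv'$. Then $BA=p^{L^2}A'$. By (b) and (c), $A$ is invertible for $\operatorname{Re}u\le0$, and $A'$ is invertible for $\operatorname{Re}u\ge0$.

Let $\psi$ and $\psi'$ be the last rows of $A^{-1}$ and $A'^{-1}$. These nonzero rational covectors play the role of the level one solutions of the exchange relations studied in [17]. They satisfy

$$\psi(u)=\psi'(u)\,B(u)/p(u)^{L^2}. \tag{15}$$

The poles of $\psi'$ lie in $\operatorname{Re}u<0$. Those of $\psi$ lie in $\operatorname{Re}u>0$, and hence, by (15), in $\operatorname{Re}u\ge\delta_1$.

The essential point is their decay at infinity:

$$\psi(u),\ \psi'(u)=O\big(|u|^{-(\Lambda_1,\Lambda_2)}\big). \tag{16}$$

To prove it, note that by (b) and (c) the graded module associated with $X_i$ is $W(\Lambda_i)$. Take bases of $X_1$ and $X_2$ adapted to their filtrations. The elements $f_r$ of the product basis then have degrees $\ell_r\le\frac12|\Lambda_1|^2+\frac12|\Lambda_2|^2$.

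On $X(u)$, the generator $J(x)$ acts as $J(x)\otimes1+1\otimes(J(x)+ux)+\frac12[x_1,\Omega]$. If $u$ is given degree 1, only the last term has degree 0, so it does not contribute at leading order. The coefficient of $f_r$ in $y_jv$ is therefore
$$C_{rj}\,u^{k_j-\ell_r}+\text{lower powers of }u .$$
The columns of $C$ are the vectors obtained by applying the $\bar y_j$ to the highest vector of $W(\Lambda_1)\otimes W(\Lambda_2)$, where $xz^k$ acts as $xz^k\otimes1+1\otimes x(z+1)^k$. This is the construction of the fusion product [18].

For large $k$, the ideal $z^k\mathfrak g[z]$ acts trivially on the first factor and $(z-1)^k\mathfrak g[z]$ acts trivially on the second. By the Chinese remainder theorem, the tensor product is generated by its highest vector. By (c), the columns of $C$ form a basis, so $C$ is invertible. Consequently
$$A^{-1}=\operatorname{diag}(u^{-k_j})\,\big(C^{-1}+O(1/u)\big)\operatorname{diag}(u^{\ell_r}).$$
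Since $k_D-\ell_r\ge(\Lambda_1,\Lambda_2)$, this proves (16) for $\psi$. The proof for $\psi'$ is identical.

Now fix $0<\xi<\delta_1$. For a nonzero rational vector function $\phi$, put
$$I[\phi]=\int_{\mathbb R}\log\frac{\|\phi(\xi+\mathrm it)\|}{\|\phi(\mathrm it)\|}\,dt .$$
For a linear factor $u-a$ the integrand has constant sign, and by (13) the integral is $\pi(|\xi-\operatorname{Re}a|-|\operatorname{Re}a|)$. This number lies between $-\pi\xi$ and $\pi\xi$. It equals $-\pi\xi$ if $\operatorname{Re}a\ge\xi$, and $\pi\xi$ if $\operatorname{Re}a\le0$.

It follows that $|I[\phi]|\le\pi\xi\deg\phi$ for scalar polynomials. The same bound holds for vector polynomials. Indeed, up to a constant, $\log\|\phi\|$ is the average of $\log|e\cdot\phi|$ over complex unit vectors $e$, and the uniform $L^1$ bound just obtained allows us to exchange the integrals.

Write $\psi$ and $\psi'$ as vector polynomials divided by their least common denominators. By (16), the degree of each denominator exceeds that of its numerator by at least $(\Lambda_1,\Lambda_2)$. The location of the poles then gives
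$$I[\psi]\ge\pi\xi\,(\Lambda_1,\Lambda_2),\qquad I[\psi']\le-\pi\xi\,(\Lambda_1,\Lambda_2).$$
By (15), $\|B/p^{L^2}\|\ge\|\psi\|/\|\psi'\|$. On the imaginary axis $B/p^{L^2}$ is unitary, so that $\|\psi\|=\|\psi'\|$ there. Hence, on the line $u=\xi+\mathrm it$,

$$\int_{\mathbb R}\Big(\frac1{L^2}\log\|B_{L,L}(u)\|-\log|p(u)|\Big)dt\ \ge\ \frac{I[\psi]-I[\psi']}{L^2}\ \ge\ 2\pi\xi\,(\lambda_1,\lambda_2). \tag{17}$$

The right side is exactly the value found in (14).

To finish, observe that cutting a parallelogram into blocks gives $\|B_{jL,kM}\|\le\|B_{L,M}\|^{jk}$. Along the sequence $L=4!,5!,\dots$, the subharmonic functions $L^{-2}\log\|B_{L,L}(u)\|$ therefore decrease to a limit $F(u)$. Moreover, for every $L$ and $M$,

$$\log\|B_{L,M}(u)\|\ge LM\,F(u). \tag{18}$$

The norm of a matrix is at most its size times its largest element, and the size of $B_{L,L}$ is only exponential in $L$. So (11) gives $F\le\log|\kappa|$ in the strip.

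The integrands in (17) decrease along our sequence. They are bounded above by $\log\|R/p\|=\sum_k\log|(u+\delta_k)/(u-\delta_k)|$, which is integrable on the line. By monotone convergence, (17) holds for $F$. Comparing with (14), we see that $F=\log|\kappa|$ almost everywhere on this line.

The function $F-\log|\kappa|$ is thus subharmonic and nonpositive in the open strip, and it vanishes at an interior point. It therefore vanishes identically, and in particular at $u=\delta_m$. The norm of a matrix is at most the sum of the moduli of its elements, so (8) and (18) yield
$$\theta^{LM}\mathcal Z_{L,M}\ \ge\ \|B_{L,M}(\delta_m)\|\ \ge\ \kappa(\delta_m)^{LM}.$$
This is the second inequality of (2).

**Exact values.** It remains to insert the entries of the table into (12). In the plane, $\theta=1$ and
$$q^2=3\,\gamma_1(1)\,\gamma_{3/2}(1/2)=\frac{\Gamma(1/3)}{\Gamma(2/3)^2},$$
which is the known value [2,3].

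On the BCC lattice, $\theta=1$ and
$$q_d^2=h\,\gamma_{d/2}(d/2)\,\gamma_{d/2}(d/2-1)=\frac{\Gamma\!\left(\frac1{2d-2}\right)}{\sqrt\pi\;\Gamma\!\left(\frac d{2d-2}\right)} .$$
This gives $q_3\simeq1.292$, $q_4\simeq1.523$ and $q_5\simeq1.721$, with $q_d^2\sim2d/\pi$ for large $d$.

On $E_6^*$, $\theta=4$ and
$$q^2=36\,\gamma_1(4)\,\gamma_4(4)\,\gamma_3(2)\,\gamma_6(2)=\frac{\Gamma(1/12)\,\Gamma(1/3)\,\Gamma(3/4)}{\Gamma(5/12)^2\,\Gamma(2/3)^2},$$
so that $q\simeq2.133$.

&nbsp;

The exact solution of the planar folding problem thus extends to an isosceles lattice in every dimension, and to the regular triangular lattice with unrestricted folds in dimension six. We close with two questions which we have not settled.

The first concerns the FCC models of [4]. Their bond vectors are roots, which are not the weights of a minuscule representation, so our argument does not give their entropy. In four dimensions, however, the FCC and BCC lattices are similar, and our foldings are among those of [4]. For that model we obtain the bound $q\ge q_4$.

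The second concerns the size of the folded state. The image of a vertex is a height function with as many components as the rank of $\mathfrak g$. By analogy with the planar case [1,2], we expect its variance to grow logarithmically with the distance. A bending rigidity would take the weights away from (5), and determining whether the resulting flattening transition is continuous will require other methods.
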